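\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{The region of determination of time-dependent coefficients\\
in a hyperbolic inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask where the smooth potentials in the equation
\[
(-i\partial_t+A_0(t,x))^2u-\sum_{j=1}^n(-i\partial_{x_j}+A_j(t,x))^2u+V(t,x)u=0
\]
are determined, up to a gauge transform, by the Dirichlet to Neumann operator on $(-T,T)\times\partial\Omega$, for a domain $\Omega\subset\{|x|<R\}$. If $T\ge R$, they are determined in the whole causal region, that is, wherever finite speed of propagation allows it. If $T<R$, they are determined where $|x|^2-t^2>R^2-T^2$. For the ball this answer is exact: every open subset of the rest of the causal region supports the nonzero difference of two smooth real scalar potentials with the same data. For any domain, also with obstacles or partial data, uniqueness in the causal region fails whenever some point lies at distance greater than $T$ from the measured boundary.
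\end{abstract}

\section{Introduction}

Fix $T>0$ and a bounded connected open set $\Omega\subset\R^n$, $n\ge2$, with smooth boundary. Our subject is the relativistic Schr\"odinger equation
\begin{equation}\label{eq:main}
Lu:=(-i\partial_t+A_0)^2u-\sum_{j=1}^n(-i\partial_{x_j}+A_j)^2u+Vu=0
\quad\text{in }(-T,T)\times\Omega .
\end{equation}
The \emph{vector potential} $\cA=(A_0,A)=(A_0,\dots,A_n)$ and the \emph{scalar potential} $V$ are smooth and complex valued on $[-T,T]\times\overline\Omega$. Put $\Sigma=(-T,T)\times\partial\Omega$. For $f\in C_0^\infty(\Sigma)$ there is exactly one solution with
\begin{equation}\label{eq:bc}
u=0\quad\text{for $t$ near $-T$},\qquad u=f\quad\text{on }\Sigma .
\end{equation}
If $\nu$ is the outer unit normal, the \emph{Dirichlet to Neumann operator} is
\begin{equation}
\Lambda f=(\partial_\nu+iA\cdot\nu)u|_\Sigma .
\end{equation}
Let $d(x)$ be the distance from $x$ to $\R^n\setminus\Omega$. By finite speed of propagation, $\Lambda$ depends only on the potentials in the \emph{causal region}
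\[
D_T=\{(t,x):x\in\overline\Omega,\ d(x)+|t|<T\}.
\]
We ask in which part of $D_T$ they are determined by $\Lambda$.

For coefficients independent of time, Belishev's boundary control method \cite{Bel}, combined with Tataru's unique continuation theorem \cite{Tat}, reaches the whole causal region for every $T$. Eskin \cite{Esk} extended the method to coefficients analytic in $t$. For smooth coefficients and infinite observation time, Stefanov \cite{St89} and Ramm and Sj\"ostrand \cite{RS} recovered $V$ when $\cA=0$. Salazar \cite{Sal} recovered both potentials up to a gauge transform, again for infinite time and under growth conditions in $t$.

For finite time, Ramm and Rakesh \cite{RR} treated scalar potentials on a union of light rays that miss the top and bottom of the cylinder. Ben A\"icha \cite{BA} and Bellassoued and Ben A\"icha \cite{BBA} proved stability in a subregion, the coefficients being known outside it. The support theorems of Stefanov \cite{St17} and RabieniaHaratbar \cite{Rab} give uniqueness in regions swept by suitable families of light rays; see also \cite{SY}. Alexakis, Feizmohammadi and Oksanen \cite{AFO1,AFO2} recover scalar potentials on curved backgrounds when $T$ is large compared with their support. Krishnan, Rakesh and Senapati \cite{KRS} obtain Lipschitz stability from data at the final time, and Filippas and Oksanen \cite{FO} from data on the whole boundary of a space-time domain. In the negative direction, unique continuation across timelike hyperplanes fails for smooth potentials, complex \cite{AB} or real \cite{LLZ}, and there are counterexamples to the recovery of a Lorentzian metric \cite{OS}. We know of no earlier example of inequivalent potentials in $D_T$ with the same $\Lambda$.

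Suppose that $\Omega\subset B_R=\{|x|<R\}$. We prove three results.
\begin{itemize}
\item If $T\ge R$, then $\Lambda$ determines both potentials up to a gauge transform in all of $D_T$, whatever the shape of $\Omega$. If $T<R$, it does so where $|x|^2-t^2>R^2-T^2$ (Theorem \ref{thm:main}). Letting $T\to\infty$ gives the main theorem of \cite{Sal}.
\item For $\Omega=B_R$ and $T<R$, uniqueness fails in every open subset of the rest of $D_T$, even for $\cA=0$ and real $V$ (Theorem \ref{thm:ball}). Thus the threshold $T=R$ and the hyperboloid are both sharp.
\item For every $\Omega$ and every $T<\max d$, uniqueness in $D_T$ fails. The same is true with obstacles or partial data (Theorem \ref{thm:obst}).
\end{itemize}
The uniqueness statement for $T<R$ is close to \cite{RR,St17,Rab}, and we give a short proof of it. The main novelty lies in the counterexamples. We do not settle the range $\max d\le T<R$ for domains other than balls, nor the partial data problem for long times.

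Section \ref{sec:gauge} fixes notation. Section \ref{sec:green} replaces the boundary data by exterior sources. Sections \ref{sec:go} and \ref{sec:xray} recover and invert integrals along light rays, and Section \ref{sec:main} proves uniqueness. Sections \ref{sec:refl} and \ref{sec:half} construct a counterexample in a half space. It is carried to the ball in Section \ref{sec:opt} and to general domains in Section \ref{sec:obst}.

\section{Gauge equivalence}\label{sec:gauge}

Consider two pairs $(\cA^{(l)},V^{(l)})$, $l=1,2$, with operators $L_l$ and $\Lambda_l$. Until the end of Section \ref{sec:main} we write
\[
\cA=\cA^{(2)}-\cA^{(1)},\qquad V=V^{(2)}-V^{(1)},
\]
and we regard $\cA$ as a $1$-form.

\begin{defn}
The two pairs are \emph{gauge equivalent} in a relatively open set $D\subset(-T,T)\times\overline\Omega$ if $V=0$ and $\cA=-ig^{-1}\dd g$ in $D$, for some nowhere vanishing $g\in C^\infty(D)$ with $g=1$ on $D\cap\Sigma$.
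\end{defn}

Wherever $\cA=-ig^{-1}\dd g$, we have
\begin{equation}\label{eq:conj}
L_2=g^{-1}L_1g+V .
\end{equation}
In particular a gauge transform on the whole cylinder preserves $\Lambda$.

We write $\Box=\partial_t^2-\Delta_x$ and $q(z)=|x|^2-t^2$ for $z=(t,x)$, and $q(\cdot,\cdot)$ is the bilinear form of $q$. The causal future and past of a set $S$ are $J^\pm(S)$.

\section{Green's formula}\label{sec:green}

In Sections \ref{sec:green}--\ref{sec:main} we assume that $\Lambda_1=\Lambda_2$. The following boundary determination is a case of that of Stefanov and Yang \cite{SY}. We include a proof that covers complex potentials.

\begin{lemma}
After gauge transforms, $\cA$ and $V$ vanish to infinite order on $\Sigma$.
\end{lemma}

\begin{proof}
Gauge transforms make the normal components of $A^{(1)}$ and $A^{(2)}$ vanish near $\Sigma$. Let $u$ solve \eqref{eq:main}--\eqref{eq:bc} for $L_1$, and let $v$ be a solution of the transposed equation $L_2^tv=0$ that vanishes near $t=T$. The solution for $L_2$ with the same $f$ has the same Cauchy data on $\Sigma$ as $u$. Green's formula therefore gives
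\begin{equation}\label{eq:green}
\int_{-T}^T\!\!\int_\Omega\big((L_2-L_1)u\big)\,v\,\dd x\,\dd t=0 .
\end{equation}

Suppose that near $\Sigma$ we have $\cA=d^p\tilde\cA$ and, if $p\ge1$, $V=d^{p-1}\tilde V$, with $\tilde\cA,\tilde V$ smooth. This holds for $p=0$. In local coordinates $(t,x')$ on $\Sigma$ let $\phi_0=\tau t+\xi\cdot x'$, where $\tau>|\xi|$ in the metric of $\partial\Omega$. Give $u$ and $v$ the boundary values $\chi e^{i\lambda\phi_0}$ and $\chi e^{-i\lambda\phi_0}$, where $\chi$ has small support. The integrand of \eqref{eq:green} is supported near $\supp\chi$. There $u$ and $v$ have the usual geometric optics expansions, with phases $\lambda\phi_+$ and $-\lambda\phi_-$, where
\[
\phi_\pm=\phi_0\mp\varkappa d+O(d^2),\qquad\varkappa=(\tau^2-|\xi|^2)^{1/2}.
\]
Integration by parts in $d$ turns \eqref{eq:green} into
\[
\lambda^{-p}\int_\Sigma\chi^2\Big(\frac{2\,p!\,(\tau\tilde A_0-\xi\cdot\tilde A)}{(2i\varkappa)^{p+1}}
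+\frac{(p-1)!\,\tilde V}{(2i\varkappa)^{p}}\Big)\dd S=O(\lambda^{-p-1}),
\]
the second term being absent for $p=0$. So the bracket vanishes. Since $\varkappa$ is not linear in $(\tau,\xi)$, its two terms vanish separately. This is the hypothesis for $p+1$.
\end{proof}

Extend the first pair smoothly to $[-T,T]\times\R^n$ with compact support, and give the second pair the same values outside $\Omega$. By the lemma it is smooth. Let $G_lF$ be the solution of $L_lu=F$ that vanishes near $t=-T$, and put $U=(-T,T)\times(\R^n\setminus\overline\Omega)$. Then
\begin{equation}\label{eq:ext}
G_1F=G_2F\quad\text{in }U,\qquad F\in C_0^\infty(U).
\end{equation}
Indeed, replace $G_1F$ inside $\Omega$ by the solution for $L_2$ with the same boundary values. The Cauchy data match on $\Sigma$, so the result solves $L_2u=F$ and equals $G_2F$.

\section{Geometric optics}\label{sec:go}

Fix $(t_0,x_0)\in U$ and $\omega\in S^{n-1}$. Put $\theta=(1,\omega)$, $\psi=t-\omega\cdot x$ and $\mathcal T_l=\theta\cdot(\nabla_{t,x}+i\cA^{(l)})$, so that
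\[
L_l\big(af(\psi)\big)=f(\psi)L_la-2f'(\psi)\mathcal T_la .
\]
Take $\chi(x)$ supported near $x_0$ with $\chi(x_0)=1$, and solve the transport equations
\[
\mathcal T_la^{(l)}_0=0,\qquad 2\mathcal T_la^{(l)}_{p+1}=L_la^{(l)}_p,\qquad
a_0^{(l)}|_{t=t_0}=\chi,\quad a^{(l)}_{p+1}|_{t=t_0}=0 .
\]
For $s\in\R$ and a large $N$, the function $\tilde u_{l,s}=\sum_{p\le N}a_p^{(l)}(\psi-s)_+^p/p!$ satisfies $L_l\tilde u_{l,s}=(L_la_N^{(l)})(\psi-s)_+^N/N!$.

Let $\vartheta(t)$ rise from $0$ to $1$ in a short interval ending at $t_0$. The source $F_s=[L_l,\vartheta]\tilde u_{l,s}$ has compact support in $U$ and does not depend on $l$. We have $G_lF_s=\vartheta\tilde u_{l,s}-G_l(\vartheta L_l\tilde u_{l,s})$. The last term is $C^2$, depends continuously on $s$, and vanishes for $\psi\le s$. Hence, for $t\ge t_0$,
\begin{equation}\label{eq:go}
G_lF_s=1_{\{\psi\ge s\}}v_{l,s},\qquad
v_{l,s}=a_0^{(l)}+(\psi-s)a_1^{(l)}+O\big((\psi-s)^2\big),\qquad v_{l,s}\in C^2 .
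\end{equation}
Integrating $F_s$ against a test function of $s$ gives an element of $C_0^\infty(U)$. So if the values or the gradients of $G_1F$ and $G_2F$ agree at a point for all $F\in C_0^\infty(U)$, those of $v_{1,s}$ and $v_{2,s}$ agree there whenever $\psi\ge s$.

\begin{lemma}\label{lem:rays}
Let $\gamma$ be a segment of a light ray with both ends in $U$. Then $\int_\gamma\cA\in2\pi\mathbb Z$. If $\cA=-ig^{-1}\dd g$ near $\gamma$ and $g=1$ near the ends, then $\int_\gamma V\,\dd t=0$.
\end{lemma}

\begin{proof}
Start the construction at the first end. By \eqref{eq:ext} and \eqref{eq:go}, the values of $a_0^{(l)}$ and $a_1^{(l)}$ at the second end do not depend on $l$. There $a_0^{(l)}=\exp(-i\int_\gamma\cA^{(l)})$, which gives the first claim.

In the second case $ga_0^{(2)}=a_0^{(1)}$ near $\gamma$, and \eqref{eq:conj} gives $2\mathcal T_1(ga_1^{(2)}-a_1^{(1)})=Va_0^{(1)}$. Thus $(ga_1^{(2)}-a_1^{(1)})/a_0^{(1)}$ has derivative $V/2$ along $\gamma$ and vanishes at both ends.
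\end{proof}

\section{X-ray transform}\label{sec:xray}

Let $\Omega\subset B_R$ and $T\le R$, and put
\[
H_T=\{(t,x):|t|<T,\ |x|^2-t^2>R^2-T^2\}.
\]
Call a light segment from $t=-T$ to $t=T$ \emph{admissible} if both ends lie in $|x|>R$. Since $q$ is affine on light rays, the interior of such a segment lies in $H_T$. Conversely, through each point of $H_T$ passes a light segment on which $q$ is constant, and it is admissible.

We use the local form of Helgason's support theorem, due to Strichartz \cite{Str}. It says that if a continuous compactly supported function integrates to zero over all hyperplanes $\{\zeta'\cdot h=p\}$ with $\zeta'$ near $\zeta\neq0$ and $p>-\epsilon$, then it vanishes where $\zeta\cdot h>-\epsilon$.

\begin{lemma}\label{lem:supp}
If $\int_\gamma\cA\in2\pi\mathbb Z$ for all admissible $\gamma$, then $\dd\cA=0$ in $H_T$. If $\int_\gamma V\,\dd t=0$ for all admissible $\gamma$, then $V=0$ in $H_T$.
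\end{lemma}

\begin{proof}
Let $Z$ be the support of $\dd\cA$, or of $V$, and suppose that it meets $H_T$. For $\beta<1$ close to $1$, the maximum of $\phi=|x|^2-\beta t^2$ on $Z$ exceeds $R^2-\beta T^2$. It is attained at a point $z_0=(t_0,x_0)$ with $|t_0|<T$. The vector $\zeta=(-\beta t_0,x_0)$ is spacelike, and
\begin{equation}\label{eq:taylor}
\phi(z_0+h)=\phi(z_0)+2\zeta\cdot h+\tfrac{1+\beta}2q(h)+\tfrac{1-\beta}2|h|^2 .
\end{equation}
So a light segment through $z_0$ with direction in $\zeta^\perp$ is admissible and meets $Z$ only at $z_0$. Nearby light segments are admissible and meet $Z$ only near $z_0$.

Choose a vector $a$ with $2\zeta\cdot a=(1+\beta)/2$, and use near $z_0$ the conformal coordinates
\[
\tilde h=\frac{h+q(h)a}{1+2q(h,a)+q(a)q(h)} .
\]
Light rays remain straight null lines. By \eqref{eq:taylor}, the part of $Z$ near $z_0$ lies in $\{\zeta\cdot\tilde h\le-c|\tilde h|^2\}$ with $c>0$. Discard the rest by a cutoff. A hyperplane $P=\{\zeta'\cdot\tilde h=p\}$, with $\zeta'$ near $\zeta$ and $p>-\epsilon$, is timelike and can meet this part only very near the origin. The null lines in $P$ that meet it are therefore among the segments just described.

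In the scalar case, the affine parameters of light rays in the two coordinate systems are related by the conformal factor. So a positive smooth multiple of $V$ integrates to zero over the null lines of $P$, and hence over $P$.

In the vector case, $\int_\gamma\cA$ is locally constant in $\gamma$. Translating a null line of $P$ with direction $\theta$ by a constant vector $e$, we find that $\dd\cA(\theta,e)$ integrates to zero along it. Integrate the coefficients of $\dd\cA$ over $P$. The resulting constant $2$-form is annihilated by the null vectors parallel to $P$. These span a hyperplane, so the form is zero.

In both cases the support theorem gives $z_0\notin Z$, a contradiction.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{thm}\label{thm:main}
Suppose that $\Omega\subset B_R$ and $\Lambda_1=\Lambda_2$ on $(-T,T)\times\partial\Omega$.
\begin{itemize}
\item[i)] If $T\ge R$, the two pairs of potentials are gauge equivalent in $D_T$.
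\item[ii)] If $T\le R$, they are gauge equivalent in $D_T\cap H_T$.
\end{itemize}
\end{thm}

The last step of the proof adapts the use of delayed waves in \cite{KRS}.

\begin{proof}
\emph{Step 1: proof of ii).} By Lemmas \ref{lem:rays} and \ref{lem:supp}, $\dd\cA=0$ in $H_T$. Hence $\cA=\dd\varphi$ there, with $\varphi(t,x)=-\int_1^\infty A(t,sx)\cdot x\,\dd s$. Put $g=e^{i\varphi}$. Applying Lemma \ref{lem:rays} to initial pieces of admissible segments, we get $g=1$ in $U\cap H_T$. The second halves of the two lemmas now give $V=0$ in $H_T$.

\emph{Step 2: the waves agree at $t=0$.} Let $T\ge R$, and apply Step 1 on the interval $(-R,R)$. For $F\in C_0^\infty(U)$, the function $u=G_1F-gG_2F$ solves $L_1u=0$ in $H_R$ and vanishes for $|x|>R$. We claim that $u=0$ in $H_R$.

Otherwise, for $\beta<1$ close to $1$, the function $\phi=|x|^2-\beta t^2$ takes a value $c>(1-\beta)R^2$ on $\supp u$. The set $\{\phi\ge c,\ |x|\le R\}$ is compact in $H_R$, so $\phi$ has a maximum on $\supp u$. At that point the level set of $\phi$ is noncharacteristic, and $\phi$ has positive second derivative along light rays. By H\"ormander's theorem \cite[Theorem 28.3.4]{Hor}, a solution vanishing on the upper side of such a level set vanishes near the point. This contradiction proves the claim.

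The form $A(0,\cdot)$ is closed on $\R^n$ by continuity, so $\varphi(0,\cdot)$ extends smoothly to $x=0$. The function
\[
\exp\Big(i\varphi(0,x)+i\int_0^tA_0(s,x)\,\dd s\Big)
\]
is smooth, extends $g$, and equals $1$ outside $\Omega$. After this gauge transform, $A_0=0$ everywhere, and $G_1F$ and $G_2F$ have the same Cauchy data on $t=0$. It remains to prove that now $L_1=L_2$ in $D_T$. Transposing the operators and reversing time preserves \eqref{eq:ext}, so it suffices to treat $t<0$. We may assume that $\max d<T$, for otherwise $\Omega=B_R$, $T=R$ and $D_T\subset H_R$.

\emph{Step 3: continuation into the past.} Let $h(x)$ be smooth and constant for large $|x|$, with $|\nabla h|<1$ and $d-T<h<0$. Mollifications of $(1-\epsilon)(d-T)$ show that the sets $\{h<t<0\}$ cover $D_T\cap\{t<0\}$. Let $\sigma$ be the largest number in $[0,1]$ such that $L_1=L_2$ for $\sigma h<t<0$ and such that $G_1F,G_2F$ have the same Cauchy data on $S=\{t=\sigma h\}$ for all $F\in C_0^\infty(U)$. Suppose that $\sigma<1$, and consider the thin slab
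\[
S_\epsilon=\{(\sigma+\epsilon)h\le t\le\sigma h\}.
\]

Let $e_l$ solve $L_le_l=0$ with $e_l=1$ and $\partial_te_l=0$ on $S$. For small $\epsilon$ it has no zeros in $S_\epsilon$, and
\[
e_l^{-1}L_le_l=-\Box+B_l\cdot\nabla_{t,x}
\]
has no term of order zero. By finite speed of propagation, $B=B_2-B_1$ vanishes in $S_\epsilon$ for $|x|\ge R+1$.

Since $t+T>d(x)$ on $S$, each point of $S$ is reached by light rays from earlier points of $U$, with directions $\omega$ filling an open set. By compactness we can choose finitely many of the families \eqref{eq:go}, with sources strictly below $S$, such that for small $\epsilon$
\begin{equation}\label{eq:span}
|B|^2\le C\sum\big|a_0^{(2)}\,B\cdot(1,-\omega)\big|^2\quad\text{in }S_\epsilon .
\end{equation}
The sum is over the families, and constants do not depend on $\epsilon$.

For one family put $y=v_{1,s}/e_1-v_{2,s}/e_2$. In $S_\epsilon\cap\{\psi\ge s\}$ it satisfies
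\[
(-\Box+B_1\cdot\nabla)y=B\cdot\nabla(v_{2,s}/e_2),
\]
and it has zero Cauchy data on $S$. The backward energy inequality in this region bounds the flux through the characteristic plane $\psi=s$:
\[
\int_{S_\epsilon\cap\{\psi=s\}}\big(|\theta\cdot\nabla y|^2+|y|^2\big)\le C\epsilon\int_{S_\epsilon}|B|^2 .
\]
On that plane $y=b_1-b_2$, where $b_l=a_0^{(l)}/e_l$ satisfies $2\theta\cdot\nabla b_l=b_lB_l\cdot(1,-\omega)$. Hence
\[
b_2\,B\cdot(1,-\omega)=y\,B_1\cdot(1,-\omega)-2\theta\cdot\nabla y .
\]
Integrating in $s$ over a bounded interval and using \eqref{eq:span}, we obtain $\int_{S_\epsilon}|B|^2\le C\epsilon\int_{S_\epsilon}|B|^2$. So $B=0$ in $S_\epsilon$ for small $\epsilon$.

This means that $L_2=g_1^{-1}L_1g_1$ with $g_1=e_1/e_2$. As $A_0=0$, we have $\partial_tg_1=0$, and so $g_1=1$. Thus $L_1=L_2$ in $S_\epsilon$, and $G_1F=G_2F$ there by uniqueness for the Cauchy problem. This contradicts the choice of $\sigma$. Therefore $\sigma=1$.
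\end{proof}

\section{Reflection operators}\label{sec:refl}

We turn to the counterexamples. From now on the vector potential is zero, so that \eqref{eq:main} reads $(\Box-V)u=0$. Let $G_V$ be the forward solution operator of $\Box-V$ on $\R^{1+n}$. In this section and the next, points are written $(w,r)$, with $w=(t,y)\in\R\times\R^{n-1}$ and $r=x_n$. The variable dual to $w$ is $\eta=(\tau,\xi)$, and operators act on $L^2(\R^n_w)$.

We have $e^{-t}\Box e^t=k^2-\partial_r^2$, where $k=k(D)$ has the symbol
\[
k(\eta)=\big((1+i\tau)^2+|\xi|^2\big)^{1/2},\qquad\re k\ge1
\]
(see \eqref{eq:ab}). The inverse of this operator is convolution in $r$ with
\[
E(r)=(2k)^{-1}e^{-|r|k},\qquad\|E(r)\|\le1/2 .
\]
Its convolution kernel is $e^{-t}$ times the forward fundamental solution of $\Box$. So for $r\ge0$ the operators $E(r)$ and $e^{-rk}=-2E'(r+0)$ are convolutions with real distributions supported in
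\[
\cC_r=\{w:t\ge(|y|^2+r^2)^{1/2}\},\qquad\text{and}\qquad\cC_r+\cC_{r'}\subset\cC_{r+r'} .
\]

Let $a\ge0$. For operator valued functions $X_1(r),\dots,X_p(r)$ supported in $[a,1]$, define
\begin{multline}\label{eq:word}
\cR_a(X_p,\dots,X_1)=\int e^{-(r_p-a)k}X_p(r_p)E(r_p-r_{p-1})\cdots\\
\cdots E(r_2-r_1)X_1(r_1)e^{-(r_1-a)k}\,\dd r_1\cdots\dd r_p .
\end{multline}
If $V$ is supported in $a\le r\le1$ and $|V|\le1/3$, its \emph{reflection operator} $\cR_a[V]$ is the sum of $\cR_a(V,\dots,V)$ over all lengths $p\ge1$. Its norm is at most $1/2$. By the Neumann series, the kernel of $e^{-t}G_Ve^t$ for $r,r'\le a$ is
\begin{equation}\label{eq:EV}
E_V(r,r')=E(r-r')+E(a-r)\cR_a[V]E(a-r').
\end{equation}

Now let $V$ be supported in $a'\le r\le1$ and $X$ in $a\le r\le a'$, with $|V+X|\le1/3$. Put $\cR=\cR_{a'}[V]$. Grouping consecutive factors $V$ in the series gives
\begin{equation}\label{eq:exp}
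\cR_a[V+X]=\cR_a[V]+\sum_{p\ge1}\int\tilde u(r_p)X(r_p)E_V(r_p,r_{p-1})\cdots X(r_1)u(r_1)\,\dd r_1\cdots\dd r_p .
\end{equation}
Here $\cR_a[V]=e^{-(a'-a)k}\cR e^{-(a'-a)k}$, the kernel $E_V$ is \eqref{eq:EV} with $a'$ in place of $a$, and
\begin{equation}\label{eq:u}
\begin{aligned}
u(r)&=e^{-(r-a)k}+E(a'-r)\cR e^{-(a'-a)k},\\
\tilde u(r)&=e^{-(r-a)k}+e^{-(a'-a)k}\cR E(a'-r).
\end{aligned}
\end{equation}
All these operators are \emph{causal}: their kernels are supported in $w-w'\in\cC_0$. On causal operators the seminorms
\[
\|Z\|_j=\|1_{\{|t|<1+1/j\}}\,Z\,1_{\{|t|<1+1/j\}}\|
\]
are submultiplicative.

\subsubsection*{Scales and elements}

The potentials will be built in stages $j$. All stages are larger than a constant depending on $n$, and the letter $C$ denotes constants depending only on $n$. Stage $j$ takes place in the layer $r\in I_j$, where $I_j$ is the middle half of $[1/(j+1),1/j]$. Put
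\begin{gather*}
\mu_j=e^{j^2},\qquad M_j=\mu_je^{3j/2},\qquad\kappa_j=\exp(j^{4n+4}),\\
\lambda_j=\kappa_j^{\sqrt j},\qquad\eps_j=\kappa_j^{-j},\qquad N_j=2j^{4n+5},
\end{gather*}
so that $e^{-N_j}=\eps_j^2$. Let $\Pi_j$ be the Fourier projection onto $|\eta|\le\mu_j$.

Stage $j$ has at most $Cj^{4n}$ \emph{bands} $b=1,2,\dots$. Each has a scale $\lambda_{j,b}=\lambda_je^{bj^3}$ and a unit vector $\omega_{j,b}\in\R^{n-1}$, to be chosen later. The \emph{carriers} of the band are the null vectors
\[
s\lambda_{j,b}(1,-\omega_{j,b}),\qquad s\in\mathbb Z,\quad1\le s\le e^{j^3/2}.
\]
Their lengths are at most $\lambda_{j+1}$, because $\log(\lambda_{j+1}/\lambda_j)\ge j^{4n+7/2}$. Order the pairs $(j,b)$ lexicographically. Then
\begin{equation}\label{eq:lac}
\text{every carrier of a band before $(j,b)$ has length at most }e^{-j}\lambda_{j,b}.
\end{equation}

Fix a nonzero function $c\ge0$ of Gevrey class $2$, supported in $|w|<1$. Write $c=\int e^{i\zeta\cdot w}\hat c(\zeta)\dd\zeta$ and normalize so that $\|\hat c\|_{L^1}\le1$. Put $c_j(w)=c((2j)^5w)$. Since $|\hat c(\zeta)|\le C\exp(-|\zeta|^{1/2}/C)$,
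\begin{equation}\label{eq:tail}
\int_{|\zeta|>\mu_{j-1}}|\hat c_l(\zeta)|\,\dd\zeta\le\eps_j^4\qquad(l\le j).
\end{equation}

\begin{defn}
An \emph{element of stage $j$} is an operator valued function
\[
X(r)=\chi(r)\,Q_1(D)\,\tilde c(w)e^{i\nu\cdot w}\,Q_2(D),
\]
where $|Q_1|,|Q_2|\le1$, $\tilde c$ is $1$ or $c_j$, and $\chi$ is smooth and supported in $I_j$. The \emph{frequency} $\nu$ is a vector of length at most $M_j$, plus at most two terms $\pm\theta$ with $\theta$ a carrier of stage $j$. The \emph{size} of $X$ is the least $S$ such that $|\chi^{(p)}|\le SM_j^p\,p!^2$ for all $p\ge0$.
\end{defn}

A \emph{word} is a finite sequence of elements. The next lemma says that the reflected wave has low frequency, although the carriers are very large.

\begin{lemma}\label{lem:loc}
Consider a finite family of elements of stages less than $j$, with total size at most $1/3$. Let $Z$ be the sum of $\cR_{1/j}(X_p,\dots,X_1)$ over any set of words in this family. Then
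\[
\|Z-\Pi_jZ\Pi_j\|\le2\eps_j^2 .
\]
\end{lemma}

\begin{proof}
Write $N=N_j$. The words of length $p>N$ contribute at most $3^{-N}$ in total. Take a word with $p\le N$, and let $S$ be the product of its sizes. It suffices to show that it contributes at most $3e^{-N}S$, since these products sum to at most $1/2$.

Write each factor $c_l$ as a Fourier integral. By \eqref{eq:tail}, the part in which some $|\zeta|$ exceeds $\mu_{j-1}$ contributes at most $2e^{-N}S$. The rest is a superposition, with total mass at most $1$, of operators $e^{i\nu\cdot w}m(D)$. Here $\nu$ is the sum of the frequencies and of the vectors $\zeta$. Put $\eta'=\eta+\nu$. We must show that $|m(\eta)|>e^{-N}S$ implies $|\eta|,|\eta'|\le\mu_j$.

All elements are supported in $r\ge1/j+j^{-3}$. The two outer factors in \eqref{eq:word} therefore give
\[
|m(\eta)|\le S\exp\big(-j^{-3}\re(k(\eta)+k(\eta'))\big).
\]
With the differences of the $r$'s held fixed, the integrand depends on $r_1$ only through $e^{-(k(\eta)+k(\eta'))r_1}$ and the $p$ profiles $\chi$. Integrating by parts $N$ times gives
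\[
|m(\eta)|\le S\,\big(N^3M_{j-1}/|k(\eta)+k(\eta')|\big)^N .
\]
So if $|m(\eta)|>e^{-N}S$, Lemma \ref{lem:geo} applies with $P=j^3N$ and $M=3N^3M_{j-1}$. It gives
\begin{equation}\label{eq:nu}
|\nu|\le|\eta|+|\eta'|\le CP^3\big(M+|(1,\omega)\cdot\nu|\big)\quad\text{for every unit vector }\omega .
\end{equation}

Let $\nu_0$ be the sum of all terms of $\nu$ except the carriers of those stages $l$ for which $\lambda_{l+1}>e^j$. Then $|\nu_0|\le M$. If the remaining carriers sum to zero in each band, then $\nu=\nu_0$. Otherwise let $(l,b)$ be the last band with a nonzero sum. By \eqref{eq:lac},
\[
\nu=\nu_0+\nu_1+s\lambda_{l,b}(1,-\omega_{l,b}),\qquad|s|\ge1,\qquad|\nu_1|\le2Ne^{-l}\lambda_{l,b}.
\]
The last term is orthogonal to $(1,\omega_{l,b})$. So \eqref{eq:nu} gives $\lambda_{l,b}\le CP^3(M+|\nu_1|)$, and hence $|\nu_1|\le CNP^3e^{-l}(M+|\nu_1|)$. Now $\lambda_{l+1}>e^j$ forces $l\ge j^{1/(4n+5)}$, while $NP^3$ is polynomial in $j$. Therefore $|\nu_1|\le M$.

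In both cases \eqref{eq:nu} yields $|\eta|+|\eta'|\le CP^3M$. This is at most $\mu_j$, because $\mu_j/M_{j-1}\ge e^{j/2}$.
\end{proof}

\section{Non-uniqueness in a half space}\label{sec:half}

\begin{thm}\label{thm:half}
Let $O$ be a neighborhood of the origin in $\R^{1+n}$. There are real $V^\pm\in C^\infty(\R^{1+n})$, vanishing for $r\le0$, such that
\begin{itemize}
\item[i)] $V^+-V^-$ is not identically zero and has compact support in $O$;
\item[ii)] the kernels of $G_{V^+}$ and $G_{V^-}$ agree when both points lie in $\{r<0,\ |t|<1\}$.
\end{itemize}
\end{thm}

The mechanism is as follows. A potential that oscillates at a carrier frequency turns part of an incoming wave into a wave running along the layer, which is almost invisible from outside. A chain of $2n+1$ oscillations picks up the wave at one point, carries it along $2n$ light rays, and releases it at another point. In this way a potential imitates a nonlocal operator, which we choose to cancel most of the difference between two reflection operators.

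Layers of growing frequency accumulating on a hyperplane appear in the counterexamples to unique continuation \cite{AB,LLZ}. There one solution is constructed, whereas here all solutions must be matched. Removing an error by the interaction of fast oscillations goes back to Nash \cite{Nash}, and hiding an object by sensors and sources is the idea of active cloaking \cite{Mil}.

Say that a pair $V^\pm$ \emph{has property $(P_j)$} if the following hold.
\begin{itemize}
\item[a)] $V^\pm$ are real functions, and each is a finite sum of elements of stages less than $j$ with total size at most $1/4-1/j$.
\item[b)] $V^+-V^-$ is supported in $|w|\le r^5$.
\item[c)] $\|\cR_{1/j}[V^+]-\cR_{1/j}[V^-]\|_j\le\eps_j$.
\end{itemize}

\begin{prop}\label{prop:step}
Let $V^\pm$ have property $(P_j)$. There are real functions $W$ and $Y$, finite sums of elements of stage $j$ with total size at most $\eps_j^{1/(9n)}$, such that the pair $V^++W+Y$, $V^-+W$ has property $(P_{j+1})$.
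\end{prop}

\begin{proof}
We drop the index $j$ from $\mu,\kappa,\lambda,\eps,N,\Pi$, and put $\Pi'=\Pi_{j+1}$. Write $x\lesssim y$ if $x\le\kappa^Cy$. Then
\[
\mu_{j+1}\lesssim1,\qquad\lambda_{j+1}\lesssim\lambda,\qquad\eps\lesssim\eps_{j+1}.
\]
For large $j$, any fixed power of $\kappa$ is less than $\lambda$, and any fixed power of $\lambda$ is less than $1/\eps$. Write $Z\approx Z'$ if $\|Z-Z'\|_{j+1}\lesssim\eps\lambda^{-1/2}$. This implies $\|Z-Z'\|_{j+1}\le\eps_{j+1}$.

Let $a=1/(j+1)$, $a'=1/j$, $\rho=(a+a')/2$ and $\cR^\pm=\cR_{a'}[V^\pm]$. Let $u,\tilde u$ be given by \eqref{eq:u} with $\cR=\cR^+$.

\medskip\noindent\emph{Step 1: the operator to be imitated.} Put $S^\pm=\cR_\rho[V^\pm]$ and
\[
K=-(1+S^+E(0))^{-1}(S^+-S^-)(1+E(0)S^+)^{-1}.
\]
This operator is real and causal. Since $u(\rho)=(1+E(0)S^+)e^{-(\rho-a)k}$, and similarly for $\tilde u$,
\begin{equation}\label{eq:K}
\tilde u(\rho)Ku(\rho)=\cR_a[V^-]-\cR_a[V^+].
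\end{equation}
Lemma \ref{lem:loc} gives $\|\cR^\pm-\Pi\cR^\pm\Pi\|\le2\eps^2$, and $\Pi$ commutes with $k$. Together with c), this yields
\begin{equation}\label{eq:Kest}
\|K\|\le2,\qquad\|K\|_j\le2\eps,\qquad\|K-\Pi K\Pi\|\le C\eps^2 .
\end{equation}

We also need the support of the kernel $K(w,w')$. Each term of the telescoped series for $S^+-S^-$ contains a factor $V^+-V^-$. If $(w_0,r_0)$ lies in the support of that factor, then $r_0\ge1/j$, so $r_0-\rho\ge r_0^2/4$. The factors to its left confine $w$ to $w_0+\cC_{r_0-\rho}$. For $t\le2$, property b) then gives
\[
t-|y|\ge r_0^4/96-2r_0^5\ge\delta:=j^{-4}/100,
\]
since $r_0$ is small. The same argument applies to $-w'$. Thus
\begin{equation}\label{eq:Ksupp}
t-|y|\ge\delta\quad\text{and}\quad-t'-|y'|\ge\delta
\quad\text{on }\supp K\cap\{|t|,|t'|<2\}.
\end{equation}

\medskip\noindent\emph{Step 2: decomposition into channels.} Let $|y|+\delta\le t\le2$. Inscribe a regular simplex $\omega_1,\dots,\omega_n$ in the unit sphere of $\R^{n-1}$, with $y=|y|\omega_1$, and put $e_l=(1,\omega_l)$. Then
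\[
(t,y)=|y|e_1+\frac{t-|y|}n(e_1+\dots+e_n)
\]
has all coordinates at least $\delta/n$ in this basis. Move each $\omega_l$ to the nearest point of a fixed maximal $j^{-5}$-separated subset of the sphere. The coordinates change by $O(j^{-5})$, so the cone spanned by the $e_l$ still contains a ball of radius $\delta/C$ about $(t,y)$.

A Gevrey partition of unity at a scale comparable to $\delta$ therefore gives at most $Cj^{4n}$ functions $\phi_\sigma\ge0$, each with such a cone $C_\sigma$, with these properties:
\begin{itemize}
\item $|\partial^\alpha\phi_\sigma|\le(Cj^4)^{|\alpha|}|\alpha|!^2$, and $\phi_\sigma$ is supported in $0<t<1+1/j$;
\item $\sum_\sigma\phi_\sigma=1$ near $\{|y|+\delta\le t\le1+1/(j+1)\}$;
\item $\supp\phi_\sigma+\{|w|\le j^{-5}\}\subset C_\sigma$.
\end{itemize}

Let $Q_\sigma=\prod_{l=1}^n(1+ie_l\cdot D)^{-1}$, the product being over the generators of $C_\sigma$. This is convolution with $e^{-t}1_{C_\sigma}/|\det(e_1,\dots,e_n)|$. Put
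\[
P_{\sigma\sigma'}=Q_\sigma\,c_j\,Q_{\sigma'} .
\]
This operator is causal. For $|t|,|t'|\le2$ its kernel is bounded by $C$ and supported in $(-\pi,\pi)^{2n}$. When $w\in\supp\phi_\sigma$ and $-w'\in\supp\phi_{\sigma'}$, the kernel equals $m_{\sigma\sigma'}e^{t'-t}$, with a constant $m_{\sigma\sigma'}\ge j^{-5n}/C$.

Let $K^\flat$ be the kernel of $\Pi K\Pi$, which is real and smooth. On $(-\pi,\pi)^{2n}$ expand
\[
F_{\sigma\sigma'}(w,w'):=\frac{e^{t-t'}}{2m_{\sigma\sigma'}}\phi_\sigma(w)K^\flat(w,w')\phi_{\sigma'}(-w')
=\sum_{\alpha,\beta\in\mathbb Z^n}f_\gamma\,e^{i\beta\cdot w+i\alpha\cdot w'},
\]
where $\gamma=(\sigma,\sigma',\alpha,\beta)$. Each $f_\gamma$ is a matrix element of $\Pi K\Pi$ between functions supported in $|t|<1+1/j$. So $|f_\gamma|\lesssim\eps$ by \eqref{eq:Kest}. The derivatives of $K^\flat$ of order $p$ are bounded by $C\mu^{n+p}$, so those of $F_{\sigma\sigma'}$ of order $N$ are $\lesssim(2\mu)^N$. Consequently the $|f_\gamma|$ with $|(\alpha,\beta)|_\infty>6\mu$ have a sum $\lesssim3^{-N}\le\eps^2$.

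Call the other indices $\gamma$ \emph{channels}. There are at most $\mu^C$ of them. Define the causal operator
\begin{equation}\label{eq:Kprime}
K'=2\re\sum_{\text{channels}}f_\gamma\big(e^{i\beta\cdot w}P_{\sigma\sigma'}e^{i\alpha\cdot w}
+e^{i\alpha\cdot w}P_{\sigma'\sigma}e^{i\beta\cdot w}\big),
\end{equation}
where $\re$ is applied to the kernel. For $|t|,|t'|\le2$, and up to an error $\lesssim\eps^2$ supported in $(-\pi,\pi)^{2n}$, its kernel is
\[
2\sum_{\sigma,\sigma'}\big(F_{\sigma\sigma'}(w,w')P_{\sigma\sigma'}(w,w')+F_{\sigma\sigma'}(w',w)P_{\sigma'\sigma}(w,w')\big).
\]
The second product vanishes, since its first factor requires $t'>0>t$. The first products give $\sum\phi_\sigma(w)K^\flat(w,w')\phi_{\sigma'}(-w')$. By \eqref{eq:Kest} and \eqref{eq:Ksupp},
\begin{equation}\label{eq:KK}
\|K'-K\|_{j+1}\lesssim\eps^2 .
\end{equation}

\medskip\noindent\emph{Step 3: the new potentials.} Let $\varphi\ge0$ be a fixed mollifier of Gevrey class $2$, rescaled to be supported in $|r|\le h:=e^{-j}/\mu$. With $J=3j^{4n+4}$ and $\delta_0$ the Dirac mass, define the smooth function $\chi$ by
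\[
\chi(\rho+\cdot)=\delta_0-(\delta_0-\varphi)^{*J}.
\]
It is supported in $|r-\rho|\le Jh$. Its size is at most $C2^J/h\lesssim1$. For smooth operator valued $\Phi$, estimating $J$-fold differences gives
\begin{equation}\label{eq:chi}
\Big\|\Phi(\rho)-\int\chi\Phi\,\dd r\Big\|\le h^J\sup_{I_j}\|\Phi^{(J)}\| .
\end{equation}
Let $\chi_1$ be a real cutoff in $I_j$, of size at most $C$, equal to $1$ on $\supp\chi$.

Give each $\sigma$ its own $2n$ bands: one incoming and one outgoing band for each of its $n$ directions. By Lemma \ref{lem:sidon} we can attach to the channels positive integers $s_\gamma\le\mu^C\le e^{j^3/2}$ such that
\begin{equation}\label{eq:sidon}
\sum n_\gamma s_\gamma\ne0\quad\text{whenever }n_\gamma\in\mathbb Z,\quad0<\sum|n_\gamma|\le2n+1 .
\end{equation}

For a channel $\gamma$, list the $n$ incoming bands of $\sigma'$ and then the $n$ outgoing bands of $\sigma$. Choose the order so that consecutive directions $\omega_1,\dots,\omega_{2n}$ differ, which is possible because $n\ge2$. Let $\theta_l=\vartheta_l(1,-\omega_l)$ be the carrier with $s=s_\gamma$ in the $l$-th of these bands, and put $\theta_0=\theta_{2n+1}=0$. For $0\le l\le2n$ let $\nu_l$ be $\theta_{l+1}-\theta_l$, plus $\alpha$ if $l=0$, plus $\beta$ if $l=2n$. With $\varsigma=\eps^{1/(8n)}$ define
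\[
X_{\gamma,l}=\varsigma\,\chi_1(r)e^{i\nu_l\cdot w}\quad(l\ne n),\qquad
X_{\gamma,n}=f_\gamma\,\varsigma^{-2n}\Big(\prod_{l=1}^{2n}2i\vartheta_l\Big)\chi(r)c_j(w)e^{i\nu_n\cdot w},
\]
and
\[
W=\sum_\gamma\sum_{l\ne n}\big(X_{\gamma,l}+\overline{X_{\gamma,l}}\big),\qquad
Y=\sum_\gamma\big(X_{\gamma,n}+\overline{X_{\gamma,n}}\big).
\]
The total sizes of $W$ and $Y$ are $\lesssim\varsigma$ and $\lesssim\eps^{3/4}\lambda^{2n}$. This gives the stated bound and property a). Property b) holds because of the factor $c_j$. It remains to prove c).

\medskip\noindent\emph{Step 4: only complete channels contribute.} Apply \eqref{eq:exp} to $V^\pm$ with $X=W$. The two series differ only through $\cR^\pm$, and each term contains a factor $W$. Their difference therefore has seminorm $\lesssim\varsigma\eps$, so
\begin{equation}\label{eq:one}
\cR_a[V^++W]-\cR_a[V^-+W]\approx\cR_a[V^+]-\cR_a[V^-].
\end{equation}
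Now apply \eqref{eq:exp} to $V^+$ with $X=W+Y$. The terms with at least two factors $Y$ have total norm $\lesssim\eps^{3/2}\lambda^{4n}$. Those with one $Y$ and more than $2n$ factors $W$ have total norm $\lesssim\eps\varsigma\lambda^{2n}$. Hence
\begin{equation}\label{eq:two}
\cR_a[V^++W+Y]-\cR_a[V^++W]\approx Z,
\end{equation}
where $Z$ collects the terms with one $Y$ and at most $2n$ factors $W$.

The operator $Z$ is a sum over words, so Lemma \ref{lem:loc} gives $Z\approx\Pi'Z\Pi'$. In $\Pi'Z\Pi'$ replace $\cR^+$ by $\Pi\cR^+\Pi$, and replace $c_j$ by its part with spectrum in $|\zeta|\le\mu$. The error has norm $\lesssim\eps^2$. Split each $E_{V^+}$ into the two terms of \eqref{eq:EV}, and split $W$ and $Y$ into elements.

In each resulting term, consider the maximal run of new elements joined by free kernels $E(r-r')$ that contains the element of $Y$. It has at most $2n+1$ members, and a projection $\Pi$ or $\Pi'$ stands on each side of it. Let $p_{\gamma,l}$ be the number of occurrences of $X_{\gamma,l}$ in the run, minus that of its conjugate. In the total frequency of the run, the $l$-th carrier of $\gamma$ has coefficient $p_{\gamma,l-1}-p_{\gamma,l}$. If one of these coefficients is nonzero, then \eqref{eq:sidon} and \eqref{eq:lac} show that the total frequency has length at least $\lambda$, and the projections annihilate the term.

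So in a surviving term $p_{\gamma,l}$ does not depend on $l$. It equals $\pm1$ for the channel of the element of $Y$. The run then consists exactly of $X_{\gamma,0},\dots,X_{\gamma,2n}$ in some order, or of their conjugates, and the term has no other new element.

\medskip\noindent\emph{Step 5: only two orders contribute.} Consider such a run for the elements $X_l=X_{\gamma,l}$; the conjugate runs give the conjugate operators. The run acts on functions with spectrum in $|\eta|\le\mu_{j+1}$. Their $r$-derivatives on $I_j$, and those of the profiles, are $\lesssim1$ up to order $4n$. We estimate each of the $2n$ free kernels as a map $H^{p+2}(\R_r)\to H^p(\R_r)$, at a fixed tangential frequency. Since $(k^2-\partial_r^2)^{-1}$ has norm at most $1/|k|$ on $H^p$,
\begin{equation}\label{eq:res}
(k^2-\partial_r^2)^{-1}=k^{-2}+k^{-2}(k^2-\partial_r^2)^{-1}\partial_r^2=k^{-2}+O(|k|^{-3}).
\end{equation}

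At each free kernel the frequency is $\Theta+\eta$, with $|\eta|\le2\mu_{j+1}$ and $\Theta=\sum_{l\in\mathcal I}\pm\theta_l$. Here $\mathcal I\neq\emptyset$ is the set of those $l\in\{1,\dots,2n\}$ for which exactly one of $X_{l-1},X_l$ has already acted. There are two cases.

Suppose first that the directions $\omega_l$, $l\in\mathcal I$, all equal one vector $\omega$. By \eqref{eq:lac}, $\Theta=\vartheta(1,-\omega)$ with $|\vartheta|\ge\lambda$. With $e=(1,\omega)$ we have
\[
k(\Theta+\eta)^2=2i\vartheta(1+ie\cdot\eta)+k(\eta)^2 .
\]
So \eqref{eq:res} equals $(2i\vartheta)^{-1}(1+ie\cdot\eta)^{-1}$ up to an error $\lesssim\lambda^{-3/2}$.

Suppose next that the directions are not all equal. We have
\[
q(\Theta)=\sum_{l<l'}\pm\vartheta_l\vartheta_{l'}|\omega_l-\omega_{l'}|^2,
\]
and distinct directions are $j^{-5}$ apart. Take the largest $\vartheta_l$, and the largest $\vartheta_{l'}$ with $\omega_{l'}\ne\omega_l$. By \eqref{eq:lac} their term dominates all the others, so $|q(\Theta)|\ge\lambda^2$. Since $|k(\Theta+\eta)^2-q(\Theta)|\lesssim\lambda$, the operator \eqref{eq:res} is $O(\lambda^{-2})$.

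The product of the constant factors in the run is $f_\gamma\prod2i\vartheta_l$, of modulus $\lesssim\eps\lambda^{2n}$. So an order in which the second case occurs contributes $\lesssim\eps/\lambda$.

Consider an order in which it never occurs. If $X_l$ with $0<l<2n$ acted first or last, the adjacent kernel would have $\mathcal I=\{l,l+1\}$, and $\omega_l\ne\omega_{l+1}$. So $X_0$ and $X_{2n}$ are at the two ends. If exactly $X_0,\dots,X_{l-1}$ have acted and $X_p$ comes next, with $l<p<2n$, then $\mathcal I$ contains $p$ and $p+1$, which is again excluded. The same reasoning applies when $X_{2n}$ acts first. Only the increasing and the decreasing order remain.

In these two orders $\Theta$ runs through $\theta_1,\dots,\theta_{2n}$ and through $-\theta_{2n},\dots,-\theta_1$. The factors $2i\vartheta_l$ cancel. Up to errors $\lesssim\eps\lambda^{-1/2}$, and after restoring $c_j$, the two runs are
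\[
f_\gamma\chi(r)\,e^{i\beta\cdot w}P_{\sigma\sigma'}e^{i\alpha\cdot w}
\qquad\text{and}\qquad
f_\gamma\chi(r)\,e^{i\alpha\cdot w}P_{\sigma'\sigma}e^{i\beta\cdot w}.
\]
Summing over the channels and restoring $\cR^+$, we obtain from \eqref{eq:Kprime}
\[
\|\Pi'(Z-Z')\Pi'\|\lesssim\eps\lambda^{-1/2},\qquad Z':=\int\chi(r)\,\tilde u(r)K'u(r)\,\dd r .
\]

\medskip\noindent\emph{Step 6: conclusion.} The operator $\chi(r)K'$ is a sum of elements of stage $j$ with total size $\lesssim\eps$. So $Z'$ is a sum over words, and Lemma \ref{lem:loc} gives $\Pi'Z'\Pi'\approx Z'$. Thus $Z\approx Z'$.

By \eqref{eq:KK} and causality we may replace $K'$ by $K$ in $Z'$. By \eqref{eq:Kest} we may then replace $K$ by $\Pi K\Pi$. The function $\Phi(r)=\tilde u(r)\Pi K\Pi u(r)$ satisfies $\|\Phi^{(J)}\|\le C(4\mu)^J$ on $I_j$, because $|k|\le2\mu$ on the range of $\Pi$. As $(4\mu h)^J\le\eps^2$, \eqref{eq:chi} and \eqref{eq:K} give
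\[
Z\approx\Phi(\rho)\approx\tilde u(\rho)Ku(\rho)=\cR_a[V^-]-\cR_a[V^+].
\]
Adding \eqref{eq:one} and \eqref{eq:two}, we find $\cR_a[V^++W+Y]\approx\cR_a[V^-+W]$. This is property c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Take $j_0$ large, and so large that $\{|w|\le r^5,\ 0\le r\le1/(j_0-1)\}\subset O$. Start from $V^-_{j_0}=0$ and $V^+_{j_0}=\chi(r)c_{j_0-1}(w)$, a nonzero real element of stage $j_0-1$ and size at most $\eps_{j_0}/2$. This pair has property $(P_{j_0})$. Proposition \ref{prop:step} gives pairs $V_j^\pm$ with property $(P_j)$ for all $j\ge j_0$.

The terms added at stage $j$ have $C^p$ norm at most $C_p\lambda_{j+1}^p\eps_j^{1/(9n)}$, which is summable for every $p$. So $V_j^\pm$ converge with all derivatives to real functions $V^\pm$ vanishing for $r\le0$. No later stage touches the initial layer, so i) follows from b). Finally,
\[
\cR_0[V_j^\pm]=e^{-k/j}\cR_{1/j}[V_j^\pm]e^{-k/j}
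\]
converges in norm to $\cR_0[V^\pm]$. By c), the kernels of $\cR_0[V^+]$ and $\cR_0[V^-]$ agree for $|t|,|t'|<1$. Now ii) follows from \eqref{eq:EV}.
\end{proof}

\section{Optimality of the main theorem}\label{sec:opt}

A conformal inversion turns a timelike hyperplane into a hyperboloid, and so carries the counterexample to the ball.

\begin{prop}\label{prop:ball}
Let $T<R$. Let $z_*=(t_*,x_*)$ satisfy $|t_*|<T$ and $0<q(z_*)<R^2-T^2$, and let $O$ be a neighborhood of $z_*$. There are real $V^\pm\in C_0^\infty(\R\times B_R)$, with $V^+-V^-$ nonzero and supported in $O$, that have the following property. For each smooth solution $u^-$ of $(\Box-V^-)u^-=0$ on $\R\times\overline B_R$ vanishing for $t\le-T$, there is such a solution $u^+$ for $V^+$ that equals $u^-$ near $\R\times\partial B_R$ for $t\le T$.
\end{prop}

\begin{proof}
Put $c_*=q(z_*)$, and choose $T'>T$ with $c_*+T'^2<R^2$. The set $\mathcal P=\{z:q(z+z_*)>0\}$ contains $z_*$. It is causally convex, that is, it contains every causal curve joining two of its points. The inversion
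\[
\tilde z=(z+z_*)/q(z+z_*)
\]
maps $\mathcal P$ conformally onto $\{q>0\}$ and preserves the time orientation. Moreover
\[
q(z)-c_*=q(z+z_*)\big(1-2q(\tilde z,z_*)\big).
\]
So the hyperboloid $q=c_*$ goes into a timelike hyperplane.

On $\overline\Sigma=[-T,T]\times\partial B_R$ we have $q>c_*$. If $z\in\overline\Sigma$ is causally related to $z_*$, then
\[
q(z+z_*)=2q(z)+2q(z_*)-q(z-z_*)>0 .
\]
These points therefore lie in an open set $\mathcal K$ with compact closure in $\mathcal P\cap\{q>c_*,\ |t|<T'\}$. The set $\hat{\mathcal K}=J^+(\overline{\mathcal K})\cap J^-(\overline{\mathcal K})$ is compact in $\mathcal P\cap\{|t|<T'\}$.

Follow the inversion by a translation, a Lorentz transformation preserving the time orientation, and a dilation. We obtain a conformal map $\Psi$ on $\mathcal P$ with $\Psi(z_*)=0$ and $\Psi(\mathcal K)\subset\{|t|<1\}$, under which $q>c_*$ corresponds to $r<0$. If $\Psi$ multiplies the metric by $\varrho^2$, then
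\[
(\Box-\varrho^2V\circ\Psi)\big(\varrho^{(n-1)/2}u\circ\Psi\big)=\varrho^{(n+3)/2}\big((\Box-V)u\big)\circ\Psi .
\]
Take $\tilde V^\pm$ from Theorem \ref{thm:half}, and put $V^\pm=\chi_0\varrho^2\,\tilde V^\pm\circ\Psi$. Here $\chi_0\in C_0^\infty(\mathcal P\cap\{|t|<T'\})$ is real and equals $1$ near $\hat{\mathcal K}\cup\{z_*\}$. These potentials are supported in $\{q\le c_*,\ |t|<T'\}\subset\R\times B_R$.

On $\mathcal K\times\mathcal K$ the kernel of a forward solution operator depends only on the potential near $\hat{\mathcal K}$. So the kernels of $G_{V^\pm}$ agree there. On the other hand
\[
G_{V^+}-G_{V^-}=G_{V^+}(V^+-V^-)G_{V^-}
\]
has its kernel supported in $J^+(S)\times J^-(S)$, where $S=\supp(V^+-V^-)$. We can take $S\subset O$ so close to $z_*$ that $J^\pm(S)\cap\overline\Sigma\subset\mathcal K$. Then the two kernels agree on $\mathcal N\times\mathcal N$, for some neighborhood $\mathcal N$ of $\overline\Sigma$.

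Choose a thin shell along $\partial B_R$ in which $V^\pm=0$ and whose product with $[-T,T]$ lies in $\mathcal N$. Let $\chi\in C_0^\infty(B_R)$ equal $1$ near the part of $B_R$ outside the shell. With $F=[\Box,\chi]u^-$ we have $\chi u^-=G_{V^-}F$. The function
\[
u^+=(1-\chi)u^-+G_{V^+}F=u^-+(G_{V^+}-G_{V^-})F
\]
solves $(\Box-V^+)u^+=0$ and vanishes for $t\le-T$. For $t\le T$ it depends only on the part of $F$ in $t\le T$, which lies in $\mathcal N$. Hence $u^+=u^-$ in the shell for $t\le T$.
\end{proof}

\begin{thm}\label{thm:ball}
Let $\Omega=B_R$ and $T<R$, and let $O\subset\R^{1+n}$ be a nonempty open set contained in $D_T\setminus H_T$. There are real $V^\pm\in C_0^\infty(\R\times\Omega)$ such that $V^+-V^-$ is nonzero and supported in $O$, and the pairs $(0,V^+)$ and $(0,V^-)$ have the same Dirichlet to Neumann operator on $(-T,T)\times\partial\Omega$.
\end{thm}

\begin{proof}
On $D_T$ we have $|x|>R-T+|t|$, so $q>0$. Hence $O$ contains a point $z_*$ with $0<q(z_*)<R^2-T^2$. Apply Proposition \ref{prop:ball}.
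\end{proof}

\section{Presence of obstacles}\label{sec:obst}

Let $\Gamma\subset\partial\Omega$ be open and nonempty. For $f\in C_0^\infty((-T,T)\times\Gamma)$, let $\Lambda_\Gamma f$ be the restriction of $\Lambda f$ to $(-T,T)\times\Gamma$. The problem with obstacles in \cite{Sal} is the case in which $\Gamma$ is the outer component of $\partial\Omega$. Let $d_\Gamma$ be the distance to $\Gamma$ along paths in $\Omega$. The causal region is now
\[
D_{T,\Gamma}=\{(t,x):x\in\overline\Omega,\ d_\Gamma(x)+|t|<T\}.
\]
For $\Gamma=\partial\Omega$ it is $D_T$.

\begin{thm}\label{thm:obst}
For every $\Omega$, every $\Gamma$ and every $T<\sup_\Omega d_\Gamma$, there are real $V^\pm\in C_0^\infty(\R\times\Omega)$ such that $V^+-V^-$ is nonzero and supported in $D_{T,\Gamma}$, and the pairs $(0,V^+)$ and $(0,V^-)$ have the same operator $\Lambda_\Gamma$.
\end{thm}

\begin{proof}
The open set $\{d_\Gamma>T\}$ has a boundary point in the connected set $\Omega$. Near that point choose $x_1$ with $\epsilon=d_\Gamma(x_1)-T>0$ so small that the closed ball $B$ of radius $2\epsilon$ about $x_1$ lies in $\Omega$. Then $d_\Gamma\ge T-\epsilon$ on $B$. Minimizing $d_\Gamma$ on a sphere about $x_1$ gives a point $x_*$ with $|x_*-x_1|=3\epsilon/2$ and $d_\Gamma(x_*)=T-\epsilon/2$. So $z_*=(0,x_*)$ is an interior point of $D_{T,\Gamma}$.

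Apply Proposition \ref{prop:ball} in $B$, with $(2\epsilon,\epsilon)$ in place of $(R,T)$ and with $O\subset D_{T,\Gamma}$. This is allowed because $(3/2)^2<2^2-1$. Let $u^\pm$ be the solutions for $V^\pm$ with the same $f$. By finite speed of propagation $u^-$ vanishes in $B$ for $t\le-\epsilon$. The proposition and uniqueness then show that $u^+-u^-$ is supported in $B$ for $t\le\epsilon$. Outside $B$ this difference solves the free wave equation with zero Dirichlet data. It therefore cannot reach $\Gamma$ before the time $\epsilon+(T-\epsilon)=T$.
\end{proof}

\appendix
\section{Auxiliary results}

\begin{lemma}\label{lem:geo}
Let $P,M\ge1$. Suppose that $\re k(\eta)\le P$, $\re k(\eta')\le P$ and $|k(\eta)+k(\eta')|\le M$. Then for every $e=(1,\omega)$ with $|\omega|=1$,
\[
|\eta|+|\eta'|\le8P^2|e\cdot(\eta-\eta')|+36P^3M .
\]
\end{lemma}

\begin{proof}
Write $k(\eta)=a+ib$ and $k(\eta')=a'+ib'$, with $a,a'>0$. Squaring gives
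\begin{equation}\label{eq:ab}
\tau=ab,\qquad|\xi|^2=(a^2-1)(1+b^2).
\end{equation}
Hence $a\ge1$ and $|\xi|\le(a-\frac1{2a})(1+|b|)$. Changing the signs of $\eta$ and $\eta'$ if necessary, assume $b\ge0$. Then $b'\le M$ and $|b'|\le b+M$. Therefore
\[
e\cdot\eta\ge\frac b{2P}-P,\qquad e\cdot\eta'\le a'b'+a'(1+|b'|)\le3PM .
\]
It follows that $b\le2P|e\cdot(\eta-\eta')|+8P^2M$. Finally $|\eta|+|\eta'|\le4Pb+4PM$.
\end{proof}

\begin{lemma}\label{lem:sidon}
For $m,P\ge1$ there are positive integers $s_1,\dots,s_P\le m(2P+1)^m+1$ such that $\sum n_ps_p\ne0$ for all integers $n_p$ with $0<\sum|n_p|\le m$.
\end{lemma}

\begin{proof}
Choose the numbers one at a time. A relation involving the new number $s$ expresses $ls$, for some $1\le l\le m$, as a signed sum of at most $m$ earlier numbers. This excludes at most $m(2P+1)^m$ values of $s$.
\end{proof}

\end{document}
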